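\documentclass{article}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\usepackage{titlesec}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Par}{\mathcal{P}}

\titleformat{\subsection}[runin]{\normalfont\normalsize\bfseries}{\thesubsection}{1em}{}[.]
\titlespacing*{\subsection}{0pt}{\baselineskip}{1em}

\title{\bf Degree of tensor train varieties \\ via Hilbert functions}
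\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short algebraic proof of the formula of Rosana and Schmidt for the degree of a tensor train variety. The proof computes the Hilbert function by a recursion on Schur polynomials and finds its leading term with one determinant identity. It also yields the dimension and the whole Hilbert polynomial.
\end{abstract}

\tableofcontents

\section{Introduction}

The tensor train format \cite{Ose11} stores a large tensor as a chain of small ones. The tensors that fit a chain of given size form a projective variety. Fix $N\ge2$ and positive integers $d=(d_1,\dots,d_N)$ and $D=(D_0,\dots,D_N)$ with $D_0=D_N=1$. For $T\in\C^{d_1}\otimes\cdots\otimes\C^{d_N}$, let $T^{(r)}$ be the \emph{flattening} whose rows are indexed by the first $r$ factors and whose columns are indexed by the others. The \emph{tensor train variety} of \emph{signature} $(D,d)$ is
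\[
V_{D,d}=\bigl\{[T]\in\P(\C^{d_1}\otimes\cdots\otimes\C^{d_N}) : \rank T^{(r)}\le D_r \text{ for } 1\le r\le N-1\bigr\}.
\]
Signatures are always taken to be \emph{admissible}, which means that
\begin{equation}\label{eq:adm}
D_r\le D_{r-1}d_r\quad\text{and}\quad D_{r-1}\le d_rD_r\qquad\text{for } r=1,\dots,N.
\end{equation}
This excludes no variety. The ranks of the flattenings of any tensor satisfy the same inequalities, so a bound $D_r$ that is too large can be lowered without changing $V_{D,d}$. We set
\[
n_r:=D_{r-1}d_r,\qquad m_r:=n_r-D_r,\qquad a_r:=D_1m_1+\dots+D_rm_r,\qquad a_0:=0.
\]

The dimension of $V_{D,d}$ is known \cite{BDG23}. Rosana and Schmidt \cite{RS26} found its degree, building on the treatment of subspace varieties in \cite{BS24}. They compute the volume of $V_{D,d}$ by the coarea formula, and evaluate the resulting integrals by Weingarten calculus and Andr\'eief's identity. Later, Ho\c{s}ten, Chakrabarty Paul, Schmidt and Skurt \cite{HCSS26} determined the ideal of $V_{D,d}$ and, for $N=3$, expressed the degree as a count of non-intersecting paths. We reprove the general formula.

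\begin{theorem}[Rosana--Schmidt {\cite[Theorem 1]{RS26}}]\label{thm:main}
For every admissible signature $(D,d)$,
\[
\deg(V_{D,d})=\frac{\prod_{r=1}^{N-1}\deg\bigl(\Gr(D_r,n_r)\bigr)}{\prod_{r=1}^{N-1}(D_rm_r)!}\;f(P_{D,d}),
\]
where $f(P_{D,d})$ is the combinatorial factor defined in \eqref{eq:f}.
\end{theorem}

The idea is to count polynomials on $V_{D,d}$ instead of measuring its volume. The dimension of the degree $k$ part of the coordinate ring is obtained by applying $N$ explicit linear operators to the monomial $z^k$ and setting $z=1$. After the shift $z=1+t$, the $r$-th operator lowers the order of vanishing at $t=0$ by at most $D_rm_r$. Since $z^k=\sum_j\binom kj t^j$, the Hilbert function is then a polynomial in $k$ of degree at most $a_N$, and the coefficient of $\binom{k}{a_N}$ depends only on the leading parts of the operators. These leading parts give the recursion of \cite{RS26}, with its denominators removed.

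The argument needs no integration and no intersection theory. It uses neither a parametrization of $V_{D,d}$ nor its equations or dimension. Its only inputs are the textbook facts listed in Section~\ref{sec:prelim}.

Several of the ideas have earlier sources. The induction along tails of the train is that of \cite{RS26}. Proposition~\ref{prop:inherit} is an instance of the inheritance principle of Landsberg and Manivel \cite[Section 2]{LM08}. Expanding characters at $z=1$ is the usual way to extract multidegrees \cite{KM05}, and translating a bialternant is the device behind Lascoux's binomial formula \cite[I.3, Example 10]{Mac95}. The removal of a rectangle in Proposition~\ref{prop:lead} mirrors the Gysin formula for Grassmann bundles \cite{JLP81}; see \cite[Section 7]{FNR12} for related operators on equivariant classes, and \cite[Theorem 8.6]{FLMS26} for related degrees expressed as Schur coefficients. None of these results is assumed below.

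In Section~\ref{sec:prelim} we fix notation and define $f(P_{D,d})$. Section~\ref{sec:tail} introduces the operators, and Section~\ref{sec:lead} finds their leading parts. Section~\ref{sec:hilb} computes the Hilbert function. In Section~\ref{sec:degree} we deduce Theorem~\ref{thm:main} and work out an example.

\section{Preliminaries}\label{sec:prelim}

Let $V$ be a projective variety with homogeneous coordinate ring $\C[V]$. If $\dim\C[V]_k$ agrees for large $k$ with a polynomial whose leading term is $e\,k^\delta/\delta!$, then $\dim V=\delta$ and $\deg V=e$ \cite[I.7]{Har77}. The Grassmannian of $q$-planes in $\C^{q+m}$ has Pl\"ucker degree \cite[Example 14.7.11]{Ful98}
\begin{equation}\label{eq:gr}
\deg\bigl(\Gr(q,q+m)\bigr)=(qm)!\,\prod_{i=0}^{q-1}\frac{i!}{(m+i)!}.
\end{equation}

\subsection{Schur polynomials}
We refer to \cite[Chapter I]{Mac95} and \cite{FH91}. Let $\Lambda_q$ be the space of symmetric polynomials in $z_1,\dots,z_q$ over $\Q$. It has a basis of Schur polynomials
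\begin{equation}\label{eq:bialt}
s_\lambda(z_1,\dots,z_q)=\frac{\det\bigl(z_i^{\lambda_j+q-j}\bigr)_{i,j=1}^q}{\prod_{i<j}(z_i-z_j)},
\end{equation}
indexed by the partitions of length $\ell(\lambda)\le q$. We put $s_\lambda(z_1,\dots,z_q)=0$ if $\ell(\lambda)>q$. Setting $z_q=0$ gives the Schur polynomial of $\lambda$ in one variable fewer.

Every polynomial representation of $\GL_q$ is a direct sum of irreducibles $S_\lambda(\C^q)$ with $\ell(\lambda)\le q$. The character of $S_\lambda(\C^q)$ is $s_\lambda$. It contains a \emph{highest weight vector}: a nonzero vector of weight $\lambda$ fixed by all upper unitriangular matrices.

For $\lambda\vdash a$, let $\chi^\lambda$ be the corresponding irreducible character of the symmetric group $S_a$, and let $f^\lambda$ be its dimension. The hook content formula for the value of $s_\lambda$ at $q$ ones is
\begin{equation}\label{eq:hook}
s_\lambda(1^q)=\frac{f^\lambda}{a!}\,C_\lambda(q),\qquad C_\lambda(q):=\prod_{(i,j)\in\lambda}(q+j-i).
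\end{equation}
This number is positive if $\ell(\lambda)\le q$.

Write $z^{[e]}$ for the list $z=(z_1,\dots,z_q)$ with every entry repeated $e$ times, and $\ell(\sigma)$ for the number of cycles of $\sigma\in S_a$. Repeating the variables multiplies the power sum $p_\sigma$ by $e^{\ell(\sigma)}$. Frobenius' formulas $s_\mu=\frac1{a!}\sum_\sigma\chi^\mu(\sigma)p_\sigma$ and $p_\sigma=\sum_\lambda\chi^\lambda(\sigma)s_\lambda$ therefore give, for $\mu\vdash a$,
\begin{equation}\label{eq:K}
s_\mu(z^{[e]})=\sum_{\lambda\vdash a}K_{\lambda\mu}(e)\,s_\lambda(z),\qquad
K_{\lambda\mu}(e):=\frac1{a!}\sum_{\sigma\in S_a}e^{\ell(\sigma)}\chi^\lambda(\sigma)\chi^\mu(\sigma).
\end{equation}
Clearly $K_{\lambda\mu}(e)=K_{\mu\lambda}(e)$. These numbers are nonnegative integers, because $s_\mu(z^{[e]})$ is the character of $\GL_q$ on $S_\mu(\C^q\otimes\C^e)$.

\subsection{The combinatorial factor}\label{sec:factor}
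Let $\Par_r$ be the set of partitions of $a_r$ of length at most $D_r$, and let $\rho_r=(m_r,\dots,m_r)$ be the rectangle with $D_r$ rows. Note that $\Par_0=\{\emptyset\}$ and $\Par_N=\{(a_N)\}$. For $\lambda\in\Par_{r-1}$ and $\mu\vdash a_{r-1}$ with $\ell(\mu)\le D_r$, the \emph{Schur--Weingarten coefficient} of \cite[Section 5.2]{RS26} is
\begin{equation}\label{eq:h}
h^{(r)}_{\lambda,\mu}:=\frac{s_\lambda(1^{D_{r-1}})}{f^\lambda\,C_\mu(n_r)}\sum_{\sigma\in S_{a_{r-1}}}d_r^{\ell(\sigma)}\chi^\lambda(\sigma)\chi^\mu(\sigma)
=\frac{C_\lambda(D_{r-1})}{C_\mu(n_r)}\,K_{\lambda\mu}(d_r).
\end{equation}
The second equality is \eqref{eq:hook}. Starting from $c^{(0)}_\emptyset=b^{(0)}_\emptyset=1$, define numbers $c^{(r)}_\nu$ and $b^{(r)}_\nu$ for $\nu\in\Par_r$ by
\begin{equation}\label{eq:rec}
c^{(r)}_{\mu+\rho_r}:=\sum_{\lambda\in\Par_{r-1}}c^{(r-1)}_\lambda\,h^{(r)}_{\lambda,\mu},
\qquad
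b^{(r)}_{\mu+\rho_r}:=\sum_{\lambda\in\Par_{r-1}}b^{(r-1)}_\lambda\,K_{\lambda\mu}(d_r),
\end{equation}
and by $c^{(r)}_\nu=b^{(r)}_\nu=0$ if $\nu$ does not contain $\rho_r$. The first recursion is that of \cite{RS26}. The second is the one our proof produces. The factor in Theorem~\ref{thm:main} is
\begin{equation}\label{eq:f}
f(P_{D,d}):=\sum_{\lambda\in\Par_{N-1}}c^{(N-1)}_\lambda\,s_\lambda(1^{D_{N-1}})\prod_{j=1}^{D_{N-1}}\frac{(\lambda_j+d_N-j)!}{(d_N-j)!}.
\end{equation}
Expanding $c^{(N-1)}_\lambda$ once by \eqref{eq:rec} gives the double sum that closes \cite[Section 6.1]{RS26}. That paper also writes this number as a Gaussian mean, a form we recover in Section~\ref{sec:integral}.

\section{Tail varieties and one-step operators}\label{sec:tail}

Let $W$ be a vector space with a basis, and view the elements of $\C^q\otimes W$ as matrices with $q$ rows. Suppose that $X\subset\C^q\otimes W$ is closed and stable under left multiplication by $\GL_q$. The ring $\C[X]$ of polynomial functions on $X$ is graded by $\alpha\in\N^q$, where $\alpha_i$ is the degree in the entries of row $i$. Its part $\C[X]_k$ of total degree $k$ is a polynomial representation of $\GL_q$ under $(g\cdot\varphi)(T)=\varphi(g^{\top}T)$, with character
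\[
\sum_{|\alpha|=k}\dim\C[X]_\alpha\;z^\alpha\in\Lambda_q .
\]

For $r=1,\dots,N+1$, we define the (closed, affine) \emph{tail variety}
\[
X_r:=\bigl\{T\in\C^{D_{r-1}}\otimes\C^{d_r}\otimes\cdots\otimes\C^{d_N} : \rank T^{(s)}\le D_s\text{ for } r\le s\le N\bigr\}.
\]
Here the rows of $T^{(s)}$ are indexed by all factors up to and including $\C^{d_s}$. The condition for $s=N$ is vacuous. Thus $X_1$ is the affine cone over $V_{D,d}$, and $X_{N+1}=\C$. Let $H_{r,k}\in\Lambda_{D_{r-1}}$ be the character of $\GL_{D_{r-1}}$ on $\C[X_r]_k$. At the two ends,
\begin{equation}\label{eq:ends}
H_{1,k}=\dim\C[V_{D,d}]_k\cdot z^k,\qquad H_{N+1,k}=z^k.
\end{equation}

For $r=1,\dots,N$, we define two linear maps on the Schur basis:
\begin{align*}
\iota_r&:\Lambda_{D_r}\longrightarrow\Lambda_{n_r}, & s_\mu(z_1,\dots,z_{D_r})&\longmapsto s_\mu(z_1,\dots,z_{n_r}),\\
\Theta_r&:\Lambda_{D_r}\longrightarrow\Lambda_{D_{r-1}}, & s_\mu(z_1,\dots,z_{D_r})&\longmapsto s_\mu\bigl((z_1,\dots,z_{D_{r-1}})^{[d_r]}\bigr).
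\end{align*}
So the \emph{one-step operator} $\Theta_r$ is $\iota_r$ followed by setting the variables equal in groups of $d_r$.

\begin{proposition}\label{prop:inherit}
For $1\le r\le N$ and $k\ge0$ we have $H_{r,k}=\Theta_r(H_{r+1,k})$.
\end{proposition}

\begin{proof}
Write $q=D_r$ and $n=n_r$. We identify $T\in X_r$ with the matrix $T^{(r)}$, which has $n$ rows and rank at most $q$. Multiplying $T$ on the left by a matrix $g$, square or not, replaces each $T^{(s)}$ with $s\ge r$ by $(g\otimes I)T^{(s)}$, so it raises none of their ranks. Hence $X_r$ is stable under $\GL_n$, and keeping only the first $q$ rows defines a map $\pi:X_r\to X_{r+1}$. This map is onto, since adding zero rows to a point of $X_{r+1}$ gives a point of $X_r$.

Let $G=\sum_\mu u_\mu s_\mu(z_1,\dots,z_n)$ be the character of $\GL_n$ on $\C[X_r]_k$. We claim that $u_\mu=0$ if $\ell(\mu)>q$. Otherwise there is a highest weight vector $\varphi\in\C[X_r]_k$ of weight $\mu$ with $\mu_{q+1}>0$. The value of $\varphi$ does not change when multiples of earlier rows are added to a later row. The first $q+1$ rows of any $T\in X_r$ are linearly dependent, so such operations turn some row $i\le q+1$ into zero. But $\varphi$ is homogeneous of degree $\mu_i>0$ in that row. Hence $\varphi(T)=0$ for all $T\in X_r$, a contradiction.

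The functions on $X_r$ of degree zero in the last $n-q$ rows are exactly the pullbacks along $\pi$. Pullback is injective because $\pi$ is onto. Therefore
\[
H_{r+1,k}=G(z_1,\dots,z_q,0,\dots,0)=\sum_{\ell(\mu)\le q}u_\mu s_\mu(z_1,\dots,z_q),
\]
and the claim gives $G=\iota_r(H_{r+1,k})$. Finally, each index of the factor $\C^{D_{r-1}}$ accounts for $d_r$ of the $n$ rows, so $H_{r,k}=G(z^{[d_r]})$.
\end{proof}

\section{Leading parts of one-step operators}\label{sec:lead}

We now put $t_i:=z_i-1$. The polynomials $s_\nu(t)$ form a second basis of $\Lambda_q$, and we grade $\Lambda_q$ by the degree in $t$.

\begin{proposition}\label{prop:lead}
If $\ell(\nu)\le D_r$, then
\[
\Theta_r\bigl(s_\nu(t)\bigr)=s_{\nu-\rho_r}\bigl(t^{[d_r]}\bigr)+\bigl(\text{terms of degree}>|\nu|-D_rm_r\bigr),
\]
where the first summand is read as zero if $\nu$ does not contain $\rho_r$.
\end{proposition}

\begin{proof}
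Write $q=D_r$, $m=m_r$ and $n=q+m$. For polynomials $g_1,\dots,g_l$ in one variable $z$, let
\[
[g_1,\dots,g_l]:=\frac{\det\bigl(g_j(z_i)\bigr)_{i,j=1}^l}{\prod_{i<j}(z_i-z_j)}\in\Lambda_l .
\]
This bracket is multilinear and alternating. We have
\begin{equation}\label{eq:iota}
\iota_r[g_1,\dots,g_q]=[z^mg_1,\dots,z^mg_q,\,z^{m-1},\dots,z,1].
\end{equation}
Indeed, both sides are multilinear and alternating in $g_1,\dots,g_q$, and by \eqref{eq:bialt} they agree when $g_j=z^{\mu_j+q-j}$ for a partition $\mu$. By column operations, we may replace $z^{m-1},\dots,z,1$ in \eqref{eq:iota} by $t^{m-1},\dots,t,1$, where $t=z-1$.

Since $z_i-z_j=t_i-t_j$, formula \eqref{eq:bialt} also gives $s_\nu(t)=[t^{\nu_1+q-1},\dots,t^{\nu_q}]$. Hence
\[
\iota_r\bigl(s_\nu(t)\bigr)=\bigl[(1+t)^m\,t^{\nu_1+q-1},\dots,(1+t)^m\,t^{\nu_q},\,t^{m-1},\dots,t,1\bigr].
\]
Expand the factors $(1+t)^m$. Choosing the constant term in each of them gives
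\[
[t^{\nu_1+q-1},\dots,t^{\nu_q},\,t^{m-1},\dots,t,1],
\]
which is homogeneous of degree $|\nu|+\binom q2+\binom m2-\binom n2=|\nu|-qm$. Every other choice gives a higher degree. If $\nu_q<m$, this bracket has two equal entries and vanishes. Otherwise it is $s_{\nu-\rho_r}(t_1,\dots,t_n)$, because $\nu_j+q-j=(\nu_j-m)+n-j$. Setting variables equal in groups preserves the grading, and the statement follows.
\end{proof}

\section{Recursive computation of the Hilbert function}\label{sec:hilb}

Define linear forms $E_r:\Lambda_{D_r}\to\Q$ by letting $E_0$ be evaluation at $z=1$, that is, at $t=0$, and setting $E_r:=E_{r-1}\circ\Theta_r$.

\begin{lemma}\label{lem:E}
Let $0\le r\le N$ and $\ell(\nu)\le D_r$. Then $E_r(s_\nu(t))=0$ if $|\nu|>a_r$, and $E_r(s_\nu(t))=b^{(r)}_\nu$ if $|\nu|=a_r$.
\end{lemma}

\begin{proof}
This is clear for $r=0$. Let $r\ge1$ and $|\nu|\ge a_r$. By induction, $E_{r-1}$ kills all terms of degree greater than $a_{r-1}=a_r-D_rm_r$. So Proposition~\ref{prop:lead} gives $E_r(s_\nu(t))=0$, unless $\nu=\mu+\rho_r$ with $\mu\vdash a_{r-1}$. In that case, \eqref{eq:K} and induction give
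\[
E_r\bigl(s_\nu(t)\bigr)=E_{r-1}\bigl(s_\mu(t^{[d_r]})\bigr)=\sum_{\lambda\in\Par_{r-1}}K_{\lambda\mu}(d_r)\,b^{(r-1)}_\lambda=b^{(r)}_\nu. \qedhere
\]
\end{proof}

\begin{corollary}\label{cor:hilb}
For all $k\ge0$ we have $\dim\C[V_{D,d}]_k=\sum_{j=0}^{a_N}E_N(t^j)\binom kj$. Moreover, $\dim V_{D,d}=a_N$ and
\begin{equation}\label{eq:deg}
\deg(V_{D,d})=\sum_{\lambda\in\Par_{N-1}}b^{(N-1)}_\lambda\,s_\lambda(1^{d_N}).
\end{equation}
\end{corollary}

\begin{proof}
By \eqref{eq:ends} and Proposition~\ref{prop:inherit},
\[
\dim\C[V_{D,d}]_k=E_N(z^k)=\sum_j\binom kj E_N(t^j).
\]
By Lemma~\ref{lem:E}, the terms with $j>a_N$ vanish and $E_N(t^{a_N})=b^{(N)}_{(a_N)}$. It remains to show that this number is positive and equals the right side of \eqref{eq:deg}. From \eqref{eq:rec}, the symmetry of $K$ and \eqref{eq:K}, we get
\[
\sum_{\mu\vdash a_{r-1},\ \ell(\mu)\le D_r}b^{(r)}_{\mu+\rho_r}\,s_\mu(1^{D_r})=\sum_{\lambda\in\Par_{r-1}}b^{(r-1)}_\lambda\,s_\lambda(1^{d_rD_r}).
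\]
Each $s_\lambda(1^{d_rD_r})$ is positive, since $\ell(\lambda)\le D_{r-1}\le d_rD_r$ by \eqref{eq:adm}. By induction on $r$, the nonnegative numbers $b^{(r)}_\nu$ are not all zero, and both sides are positive. For $r=N$, the left side is $b^{(N)}_{(a_N)}$ and the right side is that of \eqref{eq:deg}.
\end{proof}

\section{Evaluating the degree}\label{sec:degree}

Formula \eqref{eq:deg} differs from Theorem~\ref{thm:main} only by a normalization.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\gamma_r:=C_{\rho_r}(D_r)$. Multiplying row by row and using \eqref{eq:gr}, we find
\[
\gamma_r=\prod_{i=0}^{D_r-1}\frac{(m_r+i)!}{i!}=\frac{(D_rm_r)!}{\deg\bigl(\Gr(D_r,n_r)\bigr)}.
\]
The diagram of $\mu+\rho_r$ consists of $\rho_r$ and a copy of $\mu$ moved $m_r$ columns to the right. Hence $C_{\mu+\rho_r}(D_r)=\gamma_r\,C_\mu(n_r)$. By \eqref{eq:h} and \eqref{eq:rec},
\[
C_{\mu+\rho_r}(D_r)\,c^{(r)}_{\mu+\rho_r}=\gamma_r\sum_{\lambda\in\Par_{r-1}}C_\lambda(D_{r-1})\,c^{(r-1)}_\lambda\,K_{\lambda\mu}(d_r).
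\]
Up to the factor $\gamma_r$, this is the recursion for $b^{(r)}$. So $C_\lambda(D_r)\,c^{(r)}_\lambda=\gamma_1\cdots\gamma_r\,b^{(r)}_\lambda$ for all $\lambda\in\Par_r$.

The product over $j$ in \eqref{eq:f} equals $C_\lambda(d_N)$, and \eqref{eq:hook} gives $s_\lambda(1^{D_{N-1}})\,C_\lambda(d_N)=C_\lambda(D_{N-1})\,s_\lambda(1^{d_N})$. With \eqref{eq:deg}, we conclude that
\[
f(P_{D,d})=\gamma_1\cdots\gamma_{N-1}\sum_{\lambda\in\Par_{N-1}}b^{(N-1)}_\lambda\,s_\lambda(1^{d_N})=\gamma_1\cdots\gamma_{N-1}\,\deg(V_{D,d}). \qedhere
\]
\end{proof}

\begin{example}
Let $D=(1,2,2,1)$ and $d=(3,3,3)$. Then $(m_1,m_2,m_3)=(1,4,5)$, so the dimension is $a_3=15$. The only nonzero number at the first step is $b^{(1)}_{(1,1)}=1$. From $s_{(1,1)}(z^{[3]})=3s_{(2)}(z)+6s_{(1,1)}(z)$ we get $b^{(2)}_{(6,4)}=3$ and $b^{(2)}_{(5,5)}=6$. Thus
\[
\deg(V_{D,d})=3\,s_{(6,4)}(1^3)+6\,s_{(5,5)}(1^3)=3\cdot60+6\cdot21=306,
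\]
the value listed in \cite{RS26} and \cite{HCSS26}.
\end{example}

\subsection{The factor as a Gaussian mean}\label{sec:integral}
The proof of Theorem~\ref{thm:main} is complete. For readers who take the integral in \cite{RS26} as the definition of $f(P_{D,d})$, we check independently that it equals \eqref{eq:f}.

Let $M$ be a uniformly random $n_r\times D_r$ matrix with orthonormal columns, cut into $d_r$ blocks $M_j$ of size $D_{r-1}\times D_r$. For a Hermitian $D_r\times D_r$ matrix $\Sigma$, put $L_M(\Sigma)=\sum_jM_j\Sigma M_j^*$. The tail polynomials of \cite{RS26} are
\[
F_0=1,\qquad F_r(\Sigma)=\det(\Sigma)^{m_r}\;\E\,F_{r-1}\bigl(L_M(\Sigma)\bigr),\qquad P_{D,d}(Z)=F_{N-1}(ZZ^*).
\]
Schur polynomials of a matrix are evaluated at its eigenvalues.

\begin{proposition}
We have $F_r=\sum_{\lambda\in\Par_r}c^{(r)}_\lambda s_\lambda$. If $Z$ is a $D_{N-1}\times d_N$ matrix of independent standard complex Gaussians, then $\E\,P_{D,d}(Z)$ is the number \eqref{eq:f}.
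\end{proposition}

\begin{proof}
Let $1\le r\le N$, $a=a_{r-1}$, $n=n_r$ and $\lambda\in\Par_{r-1}$. The operator $A=M\Sigma M^*$ on $\C^n=\C^{D_{r-1}}\otimes\C^{d_r}$ has partial trace $L_M(\Sigma)$. By Schur--Weyl duality \cite[Lecture 6]{FH91}, $(\C^n)^{\otimes a}$ is the sum of the inequivalent irreducible $\mathrm U(n)\times S_a$-modules $S_\mu(\C^n)\otimes[\mu]$, where $\mu\vdash a$, $\ell(\mu)\le n$ and $\dim[\mu]=f^\mu$. The mean $\E\,A^{\otimes a}$ commutes with both groups, so it is a scalar on each summand. Taking traces shows that this scalar is $s_\mu(\Sigma)/s_\mu(1^n)$.

Let $\Pi$ be the projector onto the $\lambda$-isotypic part of $(\C^n)^{\otimes a}$ under $\GL_{D_{r-1}}$. It acts only on the factor $(\C^{D_{r-1}})^{\otimes a}$, so $\tr(\Pi A^{\otimes a})=f^\lambda s_\lambda(L_M(\Sigma))$. By \eqref{eq:K}, its rank on the summand of $\mu$ is $f^\mu K_{\lambda\mu}(d_r)\,s_\lambda(1^{D_{r-1}})$. Using \eqref{eq:hook} and \eqref{eq:h}, we obtain
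\begin{equation}\label{eq:mean}
\E\,s_\lambda\bigl(L_M(\Sigma)\bigr)=\sum_{\ell(\mu)\le D_r}\frac{f^\mu K_{\lambda\mu}(d_r)\,s_\lambda(1^{D_{r-1}})}{f^\lambda\,s_\mu(1^n)}\,s_\mu(\Sigma)=\sum_{\ell(\mu)\le D_r}h^{(r)}_{\lambda,\mu}\,s_\mu(\Sigma).
\end{equation}
Since $\det(\Sigma)^{m_r}s_\mu(\Sigma)=s_{\mu+\rho_r}(\Sigma)$ by \eqref{eq:bialt}, the first claim follows by induction.

For $r=N$, the matrix $ZZ^*$ has the same law as $\|Z\|^2L_M(1)$ with $M$ independent of $Z$. Also $\E\|Z\|^{2a}=n(n+1)\cdots(n+a-1)=C_{(a)}(n)$, and $K_{\lambda,(a)}(d_N)=s_\lambda(1^{d_N})$ by \eqref{eq:K} in one variable. So \eqref{eq:mean} gives
\[
\E\,s_\lambda(ZZ^*)=C_{(a)}(n)\,h^{(N)}_{\lambda,(a)}=C_\lambda(D_{N-1})\,s_\lambda(1^{d_N})=s_\lambda(1^{D_{N-1}})\,C_\lambda(d_N).
\]
Summing against $c^{(N-1)}_\lambda$ yields \eqref{eq:f}.
\end{proof}

\end{document}
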